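# Loading ultracold atoms onto any prescribed soliton state with pulses of a bichromatic lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that square pulses of a one-dimensional bichromatic lattice can load an interacting condensate onto any prescribed state on the line, in particular any gap soliton, with fidelity arbitrarily close to one. No trap or other spatially selective field acts during the loading. If the interaction strength $g\neq0$ is held fixed, the loading time can be arbitrarily short, provided the pulses are deep. If the interaction can be switched off and on, any fixed depth suffices. The interaction is indispensable: for $g=0$ we determine the best fidelity exactly in terms of the initial and target quasimomentum distributions. Exceeding that value by a fixed margin in a short time $T$ requires a depth of order at least $(|g|T)^{-4}$.

## I. Introduction

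A repulsive condensate in an optical lattice supports nonlinear Bloch waves and gap solitons. The solitons have been observed [1], and simulations show that they can form when a lattice is switched on [2]. Applications require the preparation of a state chosen in advance.

Standing-wave pulse sequences prepare Bloch states rapidly [3]. Yamakoshi and Watanabe [4] applied two-pulse sequences, optimized in the linear limit, to the Gross-Pitaevskii equation (GPE) with a bichromatic lattice. For $g=2$ to $8$, their simulations leave between 90% and 70% of the atoms in a breathing soliton. They point out that selecting a particular soliton is difficult with their method.

Optimal control gives high fidelities at a single quasimomentum [5], also with interactions [6], and Ref. [6] raises the general problem of describing the reachable states. For noninteracting atoms, numerical pulses can treat a range of quasimomenta at once [7], and the constraint imposed by translation invariance is known in a tight-binding model [8].

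The rigorous theory has also advanced. Duca and Nersesyan [9] showed how to imprint arbitrary phases on a torus. Nersesyan [10] recently proved small-time global controllability of the nonlinear equation on a circle; see also Ref. [11]. These results concern strictly periodic waves and do not describe a localized cloud. On the line, small-time approximate controllability is known for the linear and logarithmic equations [12,13], with nonperiodic controls, namely a linear and a Gaussian potential.

A periodic control faces a further obstacle on the line. It acts identically on all sites, so the linear dynamics conserves the whole quasimomentum distribution. Here we show that this is the only obstacle, and that any nonzero interaction removes it. To our knowledge, this is the first global approximate controllability theorem for the GPE on the line with periodic controls alone.

We use the small-time framework of Refs. [9,12,13], the classical reversal of a drift by recurrence [14], and two-level rotations along a ladder [15], performed for a continuum of parameters as in ensemble control [16]. We add two ways of reversing the dispersion on the whole line, and a way of addressing individual sites with a uniform interaction.

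Section II defines the system and Sec. III constructs the loading process. Section IV states and proves the three theorems, and Sec. V concludes. The appendices contain the technical proofs.

## II. Definition and basic properties of the system

In the recoil units of Ref. [4], with $p=-i\partial_x$, we study

$$i\partial_t\psi=\left[p^2+\alpha(t)\,S\,V(x+\phi(t))+\gamma(t)\,g|\psi|^2\right]\psi,\qquad x\in\mathbb R, \tag{1}$$

where $V(x)=s_1\sin^2x+s_2\sin^2 2x$, with $s_1>0$ and $s_2\ge0$. Standard, inverted and Dirac-like bands are all included. States are normalized in the $L^2$ norm $\|\cdot\|$.

A *pulse sequence of depth $S$ and duration $T$* is a choice of piecewise constant functions

$$\alpha(t),\gamma(t)\in\{0,1\},\qquad \phi(t)\in\{0,\pi/4,\pi/2,3\pi/4\},$$

with finitely many switches on $[0,T]$. The interaction is *fixed* if $\gamma\equiv1$. For an initial state $\psi_0$ and a target $\chi$, the fidelity is $F=|\langle\chi|\psi(T)\rangle|^2$.

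Reference [4] uses $S=1$, $\gamma\equiv1$ and $\phi\in\{0,\pi/4\}$, and keeps the harmonic trap on during the pulses. Here the trap only prepares $\psi_0$ and is off for $t>0$.

Equation (1) has a unique global solution in $C_tL^2_x\cap L^4_{t,\rm loc}L^\infty_x$. It conserves the norm, preserves $H^1$ regularity, and depends continuously on $\psi_0\in L^2$, uniformly on bounded time intervals [17]. We write $\Phi_\tau$ for the *flight* of duration $\tau$, which is the flow with $\alpha=0$ and $\gamma=1$.

The four lattices $V_j(x)=V(x+j\pi/4)$ satisfy

$$\sum_{j=0}^3V_j=2(s_1+s_2),\qquad V_2-V_0=s_1\cos2x,\qquad V_1-V_3=s_1\sin2x. \tag{2}$$

With $\hat\psi$ the unitary Fourier transform, the quasimomentum distribution is

$$\rho_\psi(q)=\sum_{K\in\mathbb Z}|\hat\psi(q+2K)|^2,\qquad -1\le q<1 .$$

It is the spectral distribution of translation by $\pi$. Every unitary that commutes with this translation therefore preserves it. This includes the propagator $U(t,t')$ of Eq. (1) with $g=0$. We define the overlap

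$$B=\int_{-1}^{1}\sqrt{\rho_{\psi_0}(q)\,\rho_\chi(q)}\,dq\le1. \tag{3}$$

Duhamel's formula bounds the departure from linear dynamics:

$$\Big\|\frac{d}{dt}\,U(0,t)\psi(t)\Big\|\le|g|\,\|\psi(t)\|_\infty^2. \tag{4}$$

**Lemma 1.** *Let $S_*=\max(1,S,g^4)$. There are constants $\delta,C_0>0$, depending only on $V$, such that every normalized solution of Eq. (1) satisfies*

$$\int_I\|\psi(t)\|_\infty^2\,dt\le C_0|I|^{1/2}\qquad\text{whenever }|I|\le\delta S_*^{-1/2}.$$

The proof is in Appendix A. In particular, for small $\tau$ and all normalized $\psi$,

$$\|\Phi_\tau(\psi)-e^{-i\tau p^2}\psi\|\le C_0|g|\tau^{1/2}. \tag{5}$$

## III. Loading process

### A. Reachable states

We treat two settings together. In each we define a set $R_T(\psi)$, in which all global phases are allowed.

- **Setting (a): fixed interaction.** The operations are flights and ideal *kicks* $e^{-iaV_j}$ with $a\ge0$. The set $R_T(\psi)$ is the closure of the states obtained from $\psi$ by finitely many operations with total flight time at most $T$. Kicks are replaced by actual pulses in Sec. IV.
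- **Setting (b): fixed depth $S>0$, switchable interaction.** The set $R_T(\psi)$ is the closure of the states reached by pulse sequences of depth $S$ and any duration. It does not depend on $T$.

In both settings,

$$\chi\in R_T(\psi),\quad \eta\in R_{T'}(\chi)\quad\Longrightarrow\quad\eta\in R_{T+T'}(\psi). \tag{6}$$

To see this, first choose a sequence that takes $\chi$ close to $\eta$. That sequence is a continuous map, so it suffices to approach $\chi$ accurately enough beforehand.

We write $\psi\rightsquigarrow\chi$ if $\chi\in R_T(\psi)$ for every $T>0$. This relation is transitive, and $\{\chi:\psi\rightsquigarrow\chi\}$ is closed. Let $\mathcal G$ be the set of unitaries $U$ such that $\psi\rightsquigarrow U\psi$ for every normalized $\psi$. It contains the global phases and is a *closed semigroup*. By this we mean that it is closed under products and under strong limits that are unitary.

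### B. Loading at a fixed quasimomentum distribution

**Proposition 1.** *In both settings and for every real $g$, the set $\mathcal G$ contains $\exp[i(ze^{2ix}+\bar ze^{-2ix})]$ for all $z\in\mathbb C$, and $e^{itp^2}$ for all $t\in\mathbb R$.*

Appendix C proves this in setting (b), and Appendix D in setting (a). The main difficulty is that $p^2$ has continuous spectrum, so waiting never reverses the dispersion.

The next lemma is proved in Appendix B. Let $\Omega$ be a point or a real interval. On $L^2(\Omega\times\mathbb Z)$, define the shift $(\Gamma\Psi)(\omega,k)=\Psi(\omega,k-1)$. For a bounded function $f(\omega,k)$, put $X_f=\Gamma f+\bar f\,\Gamma^\dagger$.

**Lemma 2.** *Let $d:\Omega\times\mathbb Z\to\mathbb R^m$ be Borel, and put $\xi(\omega,k)=d(\omega,k+1)-d(\omega,k)$. Suppose that a closed semigroup $\mathcal U$ of unitaries contains $e^{iX_z}$ for all constants $z\in\mathbb C$, and $e^{i\lambda\cdot d}$ for all $\lambda\in\mathbb R^m$.*

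*(i) Then $e^{iX_f}\in\mathcal U$ whenever $f$ is a bounded Borel function of $\xi$.*

*(ii) If $\xi$ is injective and $\sum_k|\Psi(\omega,k)|^2=\sum_k|\Psi'(\omega,k)|^2$ for almost every $\omega$, then $\Psi'$ lies in the closure of $\mathcal U\Psi$.*

**Proposition 2.** *If $\rho_\psi=\rho_\chi$, then $\psi\rightsquigarrow\chi$. Consequently, $\mathcal G$ contains every unitary that commutes with translation by $\pi$.*

*Proof.* Represent $\psi$ by $\hat\psi(q+2K)$ on $[-1,1)\times\mathbb Z$. Multiplication by $e^{2ix}$ becomes $\Gamma$. For $d=(q+2K)^2$, the difference $\xi=4(q+2K)+4$ is injective. Proposition 1 supplies the hypotheses of Lemma 2 for $\mathcal U=\mathcal G$, and part (ii) gives the claim. ∎

### C. Isolating the interaction

From now until the end of Sec. III, assume $g\ne0$. Define the Kerr map

$$\mathcal K_t(u)=e^{-igt|u|^2}u .$$

It is continuous on $L^2$ by dominated convergence. We obtain it by a product formula, as Ref. [10] does for the linear flow.

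**Lemma 3.** *If $u\in H^1$ is normalized and $t>0$, then $\mathcal K_t(u)\in R_{2t}(u)$.*

*Proof.* Put $\tau=t/N$ and apply the map $e^{i\tau p^2}\Phi_\tau$ a total of $N$ times. By Proposition 1 and Eq. (6), the result belongs to $R_{2t}(u)$. It equals $u_N(t)$, where $u_N(0)=u$ and

$$i\partial_su_N=g\,e^{i\sigma p^2}\mathcal N(e^{-i\sigma p^2}u_N),\qquad \mathcal N(u)=|u|^2u,\qquad\sigma=s\bmod\tau .$$

The space $H^1(\mathbb R)$ is an algebra, and $e^{i\sigma p^2}$ is an isometry on it. The right-hand side is therefore Lipschitz on bounded subsets of $H^1$, uniformly in $N$.

As $N\to\infty$, the right-hand side converges to $g\mathcal N$ uniformly on the compact curve $\{\mathcal K_s(u):0\le s\le t\}$. That curve solves $i\partial_su=g\mathcal N(u)$. Gronwall's inequality gives $u_N(t)\to\mathcal K_t(u)$ in $H^1$. ∎

Let $w$ be the indicator function of $[0,1]$, an interval shorter than the lattice period. For a normalized sequence $c\in\ell^2(\mathbb Z)$, define

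$$\psi_c(x)=\sum_nc_n\,w(x-n\pi),\qquad \hat c(q)=\sum_nc_ne^{-i\pi nq}.$$

The translates of $w$ are orthonormal, so $\sum_K|\hat w(q+2K)|^2=1/2$. Hence

$$\rho_{\psi_c}(q)=\tfrac12|\hat c(q)|^2. \tag{7}$$

The same formula holds for any normalized profile supported in $[0,1]$.

**Lemma 4.** *For every $t>0$, we have $\psi_c\rightsquigarrow\psi_{c'}$, where $c'_n=e^{-igt|c_n|^2}c_n$.*

*Proof.* Replace $w$ in $\psi_c$ by a normalized $\tilde w\in C_c^\infty(0,1)$, and call the resulting state $u$. Then $u\in H^1$, and $\psi_c\rightsquigarrow u$ by Proposition 2.

For $0<\ell<1$, let $b$ be linear on $[0,\ell]$ and on $[\ell,\pi]$, with $b(0)=0$, $b(\ell)=1$ and $b(x+\pi)=b(x)+\pi$. The unitary $D_\ell f=\sqrt{b'}\,f\circ b$ compresses the atoms within each cell. It and its inverse belong to $\mathcal G$ by Proposition 2.

We have $D_\ell u\in H^1$, and the compression multiplies the density by $1/\ell$. Lemma 3 therefore gives

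$$\mathcal K_t(u)=D_\ell^{-1}\,\mathcal K_{t\ell}(D_\ell u)\in R_{3t\ell}(u).$$

Since $\ell$ is arbitrary, $\psi_c\rightsquigarrow\mathcal K_t(u)$. Finally, let $\tilde w\to w$ in $L^2$. Then $\mathcal K_t(u)\to\mathcal K_t(\psi_c)=\psi_{c'}$. ∎

### D. Addressing individual sites

The interaction distinguishes sites by their populations. We now use this to imprint an independent phase on each site.

**Lemma 5.** *Let $D$ multiply $c_n$ by $e^{i\theta_n}$, with arbitrary real $\theta_n$. Then $\psi_c\rightsquigarrow\psi_{Dc}$.*

*Proof.* For real $s$, define $c^s$ by $\widehat{c^s}(q)=e^{-i\pi sq}\hat c(q)$ on $[-1,1)$. Equation (7) and Proposition 2 give $\psi_c\rightsquigarrow\psi_{c^s}$. Explicitly,

$$c^s_n=C(n-s),\qquad C(y)=\frac12\int_{-1}^1\hat c(q)e^{i\pi qy}\,dq .$$

The function $C$ is analytic, square integrable and nonzero.

Let $(k_n)$ be a nonzero integer sequence with finite support. We claim that the real analytic function

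$$s\longmapsto\sum_nk_n|C(n-s)|^2$$

does not vanish identically. Its Fourier transform is the product of $\sum_nk_ne^{-in\zeta}$ and the Fourier transform of $|C(-s)|^2$. The second factor is continuous and positive at $\zeta=0$. The first is a nonzero trigonometric polynomial and cannot vanish on an interval. This proves the claim.

Each such function has countably many zeros, and there are countably many sequences $(k_n)$. Thus, for all but countably many $s$, the populations $|c_n^s|^2$ are linearly independent over the rationals.

Fix such an $s$ and an integer $N$. By Kronecker's theorem, there is a $t>0$ for which $e^{-igt|c_n^s|^2}$ is arbitrarily close to $e^{i\theta_n}$ for all $|n|\le N$. The remaining sites contribute an error of at most $2(\sum_{|n|>N}|c_n^s|^2)^{1/2}$, which tends to zero as $N\to\infty$.

Lemma 4 now gives $\psi_c\rightsquigarrow\psi_{Dc^s}$. Let $s\to0$ through the admissible values. Since $c^s\to c$, the lemma follows. ∎

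**Proposition 3.** *If $g\neq0$, then $\psi_0\rightsquigarrow\chi$ for all normalized $\psi_0$ and $\chi$, in both settings.*

*Proof.* Let $\mathcal U$ be the closed semigroup of unitaries $U$ on $\ell^2(\mathbb Z)$ such that $\psi_c\rightsquigarrow\psi_{Uc}$ for every normalized $c$. The operators $e^{iX_z}$ preserve $|\hat c|$, so they belong to $\mathcal U$ by Proposition 2. The operators $e^{i\lambda n^2}$ belong to $\mathcal U$ by Lemma 5.

Apply Lemma 2(ii) with $\Omega$ a point and $\xi=2n+1$. It gives $\psi_c\rightsquigarrow\psi_{c'}$ for any normalized $c$ and $c'$.

Choose $\hat c=\sqrt{2\rho_{\psi_0}}$ and $\hat c'=\sqrt{2\rho_\chi}$. Equation (7) and Proposition 2 then yield

$$\psi_0\rightsquigarrow\psi_c\rightsquigarrow\psi_{c'}\rightsquigarrow\chi. \qquad ∎$$

## IV. Discussion of the results

### Case 1: Loading with interaction

**Theorem 1.** *Let $g\ne0$, let $\psi_0,\chi\in L^2(\mathbb R)$ be normalized, and let $\epsilon>0$.*

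*(a) For every $T>0$ there is an $S_0$ such that, for each $S\ge S_0$, some pulse sequence with fixed interaction, depth $S$ and duration at most $T$ gives $F>1-\epsilon$.*

*(b) For every $S>0$, some pulse sequence of depth $S$, with the interaction switched between $0$ and $g$, gives $F>1-\epsilon$.*

*Proof.* Part (b) is Proposition 3 in setting (b).

For part (a), Proposition 3 gives a finite sequence of kicks and flights with $F>1-\epsilon$ and total flight time at most $T/2$. Replace each kick $e^{-iaV_j}$ by a pulse of depth $S$ and duration $a/S$.

For large $S$ we have $a/S\le\delta S_*^{-1/2}$. By Eq. (4) and Lemma 1, the pulse then differs from $e^{-ia(V_j+p^2/S)}$ by at most $C_0|g|(a/S)^{1/2}$ on every normalized state. The latter unitary converges strongly to $e^{-iaV_j}$ as $S\to\infty$.

The flights are continuous, so the final state converges to that of the ideal sequence. The total duration of the pulses tends to zero. ∎

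Let $\varphi$ be any normalized gap soliton, so that

$$\mu\varphi=(p^2+V+g|\varphi|^2)\varphi$$

with $\mu$ in a band gap. Theorem 1 applies with $\chi=\varphi$ and with the trap ground state as $\psi_0$. The gap, the parity and the number of humps are unrestricted, and the interaction need not be weak.

By continuity of the flow, the loaded state can also be made to stay within any given distance of $e^{i\theta-i\mu t}\varphi$, for some constant $\theta$, throughout any prescribed holding time. Breathing and radiation can therefore be made arbitrarily small over that time. An unstable soliton of course remains unstable.

The target may equally be a nonlinear Bloch wave multiplied by any square-integrable envelope and normalized. This includes the loop states, whose loading is left open in Ref. [4].

### Case 2: Loading without interaction

**Theorem 2.** *Let $g=0$. For every fixed $S>0$, the supremum of $F$ over all pulse sequences of depth $S$ equals $B^2$. The same supremum is obtained within any prescribed duration if the depth is unrestricted.*

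*Proof.* The evolution conserves $\rho$. The Cauchy-Schwarz inequality in $K$, at each $q$, gives $F\le B^2$.

For the converse, define a state $\eta$ by

$$\hat\eta(q+2K)=\hat\chi(q+2K)\sqrt{\rho_{\psi_0}(q)/\rho_\chi(q)}$$

where $\rho_\chi(q)>0$, and by $\hat\eta(q+2K)=\delta_{K0}\sqrt{\rho_{\psi_0}(q)}$ elsewhere. Then $\rho_\eta=\rho_{\psi_0}$ and $\langle\chi|\eta\rangle=B$. Proposition 2 gives $\psi_0\rightsquigarrow\eta$ in both settings. In setting (a), kicks are replaced by pulses as in Theorem 1. ∎

The restriction can be severe. For any $0<r<1$,

$$B\le\Big(\int_{|q|<r}\rho_\chi\Big)^{1/2}+\Big(\int_{|q|\ge r}\rho_{\psi_0}\Big)^{1/2}.$$

For a fixed target and a wide cloud $\psi_0(x)=L^{-1/2}f(x/L)$, it follows that $B\to0$ as $L\to\infty$. The best linear fidelity can thus be arbitrarily small, while the supremum is one for every $g\ne0$.

### Case 3: Limit set by depth and duration

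**Theorem 3.** *There is a constant $C_1$, depending only on $V$, such that every pulse sequence of depth $S$ and duration $T$ satisfies*

$$\arccos\sqrt F\ \ge\ \arccos B-C_1|g|\left(TS_*^{1/4}+T^{1/2}\right). \tag{8}$$

*Proof.* The angle $\arccos|\langle u|v\rangle|$ is a metric on rays. The state $U(T,0)\psi_0$ has the same $\rho$ as $\psi_0$, so its angle to $\chi$ is at least $\arccos B$.

Its angle to $\psi(T)$ is at most the length of the curve $t\mapsto U(0,t)\psi(t)$. By Eq. (4), this length is at most $|g|\int_0^T\|\psi\|_\infty^2dt$.

Divide $[0,T]$ into $N=\lceil TS_*^{1/2}/\delta\rceil$ equal intervals. Lemma 1 bounds the integral by

$$C_0(NT)^{1/2}\le C_0\left(\delta^{-1/2}TS_*^{1/4}+T^{1/2}\right).$$

The triangle inequality proves Eq. (8). ∎

To exceed $B^2$ by a fixed margin as $T\to0$, one therefore needs $S\ge\mathrm{const}\times(|g|T)^{-4}$. The growing depth in Theorem 1(a) is unavoidable. We do not know whether the exponent is optimal.

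Equation (8) also identifies a limitation of protocols like those of Ref. [4], in which the interaction has little effect during the pulses. They can select the band, but they cannot appreciably change the quasimomentum distribution.

## V. Conclusions

Lattice pulses can load any prescribed soliton from any initial state, with arbitrarily small error, whenever the atoms interact. Without interaction, they approximately reach exactly the states with the initial quasimomentum distribution, and the optimal fidelity is $B^2$.

These are existence results within the one-dimensional mean-field model. The construction uses several successive limits and Kronecker's theorem, and it gives no practical bound on the number of pulses. It also requires either deep pulses or a switchable interaction. Whether the same conclusion holds when both the depth and the interaction are fixed remains open.

## Appendix A: Proof of Lemma 1

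We use Fujiwara's dispersive estimate [18]. Let $W(t,x)$ be real, bounded, measurable in $t$ and smooth in $x$, with $|\partial_x^kW|\le M_k$ for all $k\ge2$. Then the propagator of $p^2+W$ satisfies

$$\|U(t,t')\|_{L^1\to L^\infty}\le C|t-t'|^{-1/2},\qquad 0<|t-t'|\le\delta_1,$$

where $C$ and $\delta_1$ depend only on the $M_k$.

Rescale $t=S_*^{-1/2}\tilde t$ and $x=S_*^{-1/4}\tilde x$. The potential in Eq. (1) becomes $\alpha SS_*^{-1/2}V(S_*^{-1/4}\tilde x+\phi)$. For $k\ge2$, its $k$th derivative is bounded by $\|V^{(k)}\|_\infty$. The dispersive bound is invariant under this scaling, so it holds for $|t-t'|\le\delta_1S_*^{-1/2}$.

On an interval $I$ no longer than this, the Strichartz estimate [19] gives

$$\|U(t,t')f\|_{L^4(I;L^\infty)}\le C_2\|f\|,\qquad t'\in I .$$

Put $Y=\|\psi\|_{L^4(I;L^\infty)}$. Duhamel's formula and the Minkowski and Hölder inequalities give

$$Y\le C_2\Big(1+|g|\int_I\|\psi\|_\infty^2dt\Big)\le C_2\left(1+|g||I|^{1/2}Y^2\right).$$

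If $|I|\le\delta S_*^{-1/2}$, then $|g||I|^{1/2}\le\delta^{1/2}$. Choose $\delta\le\delta_1$ with $4C_2^2\delta^{1/2}<1$. The value $Y=2C_2$ is then excluded, and continuity in the endpoint of $I$ gives $Y<2C_2$. Hölder's inequality proves the lemma with $C_0=4C_2^2$. ∎

## Appendix B: Proof of Lemma 2

(i) Let $\mathcal F$ be the set of bounded $f$ such that $e^{iX_{zf}}\in\mathcal U$ for all $z\in\mathbb C$. Since

$$e^{i\lambda\cdot d}\,\Gamma\,e^{-i\lambda\cdot d}=\Gamma\,e^{i\lambda\cdot\xi},$$

it contains every $e^{i\lambda\cdot\xi}$. The Lie product formula shows that $\mathcal F$ is a vector space.

It is also closed under uniformly bounded, almost-everywhere limits. Along such a limit the operators $X_f$ converge strongly and stay bounded, so their exponentials converge strongly.

By Lusin's theorem and periodic approximation on large cubes, every bounded Borel function of $\xi$ is such a limit of trigonometric polynomials in $\xi$. This proves (i).

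(ii) If $\xi$ is injective, (i) applies to every bounded Borel $f$. Take $f=r(\omega)e^{i\theta(\omega)}$ on level $k$, and zero elsewhere. On levels $k$ and $k+1$,

$$e^{iX_f}=\begin{pmatrix}\cos r& ie^{-i\theta}\sin r\\ ie^{i\theta}\sin r&\cos r\end{pmatrix}.$$

Its inverse $e^{iX_{-f}}$ also belongs to $\mathcal U$. Measurable choices of $r\in[0,\pi/2]$ and $\theta$ can cancel either component of a given vector, for all $\omega$ at once.

If $\Psi$ occupies finitely many levels, successive rotations therefore move all its weight to level $0$. Two further rotations with $r=\pi/2$ set the phase there. The result is the canonical vector

$$\delta_{k0}\Big(\sum_{k'}|\Psi(\omega,k')|^2\Big)^{1/2}.$$

Now truncate $\Psi$ and $\Psi'$ to $|k|\le N$. Apply this reduction for the first truncation, followed by the inverse of the reduction for the second. The two canonical vectors have the same limit as $N\to\infty$, and all the operators are unitary. The images of $\Psi$ therefore converge to $\Psi'$. ∎

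## Appendix C: Reversing the dispersion at fixed depth

We prove Proposition 1 in setting (b), keeping the interaction off. The physical mechanism is the absence of spreading over a complete Bloch oscillation [20].

Every linear pulse propagator belongs to $\mathcal G$. By the Trotter formula [21], so does $e^{-it(p^2+W)}$ for $t\ge0$ and any convex combination $W$ of the $SV_j$.

Put $v=Ss_1/8$. By Eq. (2), these combinations include, up to a constant, every lattice $v'\cos2(x-y)$ with $|v'|\le2v$. Approximating a continuous function $y(t)$ by step functions shows that $\mathcal G$ contains the forward propagators of

$$p^2+v\cos2(x-y(t)).$$

Let $A(s)$, $0\le s\le1$, run through $0\to1\to-1\to0$ at constant speed $4$. Set

$$y(t)=2\int_0^tA(t'/L)\,dt',$$

and call the corresponding propagator $U_L$. Note that $y(0)=y(L)=0$.

In the frame moving with the lattice, the Hamiltonian at quasimomentum $q$ is $h(q-A(t/L))$, up to the scalar $-A^2$. Here

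$$h(k)=(p+k)^2+v\cos2x$$

acts on $\pi$-periodic functions. Its eigenvalues $E_n(k)$ have period $2$ in $k$. They are simple for every $k$, because all gaps of the Mathieu equation are open (Ref. [21], Sec. XIII.16).

Apply the adiabatic theorem [22] on each linear piece of $A$. As $L\to\infty$, each eigenvector returns to itself with error $O(1/L)$. There is no geometric phase, because the path retraces itself. The dynamical phase is $-L\bar E_n$, where

$$\bar E_n=\int_0^1E_n(q-A(s))\,ds=\frac12\int_{-1}^1E_n(k)\,dk$$

is independent of $q$.

Let $P_n$ be the band projections of $H=p^2+v\cos2x$. Dominated convergence in $q$, applied band by band, gives

$$U_L(L,0)-\sum_ne^{-iL\bar E_n}P_n\longrightarrow0$$

strongly, after removal of a global phase. By Dirichlet's simultaneous approximation theorem, there are $L_j\to\infty$ such that $e^{-iL_j\bar E_n}\to1$ for every $n$. Thus $U_{L_j}(L_j,0)\to1$ up to phases.

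For fixed $t>0$ and large $L$, we have $|y|\le4t^2/L$ on $[0,t]$. Hence $U_L(t,0)\to e^{-itH}$. Up to phases, it follows that

$$U_{L_j}(L_j,t)=U_{L_j}(L_j,0)\,U_{L_j}(t,0)^{-1}\longrightarrow e^{itH},$$

so $e^{itH}\in\mathcal G$.

For $W=v\cos2(x-y)$ with any constant $y$, the Trotter formula now gives

$$\left(e^{itH/N}e^{-it(H+W)/N}\right)^N\longrightarrow e^{-itW}.$$

Since $t>0$ and $y$ are arbitrary, this yields the first family in Proposition 1. A second application gives

$$\left(e^{itH/N}e^{-itv\cos(2x)/N}\right)^N\longrightarrow e^{itp^2}.$$

The opposite sign of $t$ is ordinary free evolution. ∎

## Appendix D: Reversing the dispersion in arbitrarily short time

We prove Proposition 1 in setting (a). We use the following consequence of Eqs. (5) and (6).

**Observation.** Let $W_M$ be a product of elements of $\mathcal G$ and a fixed number of factors $e^{-i\tau p^2}$, whose positive durations tend to zero as $M\to\infty$. Then the distance from $W_M\psi$ to $R_T(\psi)$ tends to zero for every $T>0$.

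Indeed, replace each linear factor by $\Phi_\tau$. The errors in Eq. (5) simply add, because all the ideal factors are unitary.

**Step 1: higher harmonics.** By the first identity in Eq. (2), the inverse of a kick is, up to a phase, a product of the other three kicks. The other two identities then show that

$$Q_M(z)=\exp[i(ze^{2iMx}+\bar ze^{-2iMx})]$$

belongs to $\mathcal G$ for $M=1$ and all $z$.

Suppose this holds for some $M$, and put $\theta=\mathrm{Re}(ze^{2iMx})$. We use the limit of Duca and Nersesyan [9]:

$$e^{i\theta/\sqrt\tau}e^{-i\tau p^2}e^{-i\theta/\sqrt\tau}=e^{-i(\sqrt\tau\,p-\theta')^2}\longrightarrow e^{-i\theta'^2}\qquad(\tau\to0).$$

The convergence is strong, since the generators converge on the common core $C_c^\infty$ [21]. By the observation, the limit belongs to $\mathcal G$. Because

$$-\theta'^2=2M^2\,\mathrm{Re}(z^2e^{4iMx})-2M^2|z|^2,$$

induction gives $Q_M(z)\in\mathcal G$ for all $z$ and all $M=2^k$.

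**Step 2: diffraction orders as an auxiliary ladder.** For a sequence $\Psi=(\Psi_n)_{n\in\mathbb Z}$ in $L^2(\mathbb R)$ with $\sum_n\|\Psi_n\|<\infty$, define

$$J_M\Psi=\sum_ne^{2iMnx}\Psi_n(x).$$

The Riemann-Lebesgue lemma and dominated convergence give

$$\|J_M\Psi\|^2\longrightarrow\sum_n\|\Psi_n\|^2\qquad(M\to\infty). \tag{D1}$$

With $\Gamma$ the shift in $n$, we have exactly $Q_M(z)J_M=J_Me^{iX_z}$. For a linear flight,

$$e^{-i\tau p^2}e^{2iMnx}=e^{2iMnx}\,e^{-i\tau p^2}\,e^{-i(4M\tau\,np+4M^2\tau\,n^2)} .$$

Given $a\ge0$ and $\beta\in\mathbb R$, choose $\tau_M>0$ such that $4M^2\tau_M\in\beta+2\pi\mathbb Z$ and $4M\tau_M\to a$. This is possible because the allowed values of $4M\tau_M$ are spaced by $2\pi/M$. Then $\tau_M\to0$, and

$$\|e^{-i\tau_Mp^2}J_M\Psi-J_MZ_{a,\beta}\Psi\|\longrightarrow0,\qquad Z_{a,\beta}=e^{-i(anp+\beta n^2)} .$$

Both $e^{iX_z}$ and $Z_{a,\beta}$ preserve the summability of $\|\Psi_n\|$. By induction, every finite product $W$ of these operators has a counterpart $W_M$, of the form in the observation, with

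$$\|W_MJ_M\Psi-J_MW\Psi\|\longrightarrow0 .$$

Let $\mathcal U$ be the closed semigroup generated by these products on $L^2(\mathbb R\times\mathbb Z)$. Write $\psi\otimes|0\rangle$ for the sequence with $\psi$ in level $0$ and zeros elsewhere, so that $J_M(\psi\otimes|0\rangle)=\psi$. Equation (D1) and the observation imply

$$\chi\otimes|0\rangle\in\overline{\mathcal U(\psi\otimes|0\rangle)}\quad\Longrightarrow\quad\psi\rightsquigarrow\chi. \tag{D2}$$

**Step 3: reversal.** Work in the momentum representation, with $\omega=p$. The semigroup $\mathcal U$ contains $Z_{0,\beta}$ for every real $\beta$. By Lemma 2(i) with $d=n^2$, it contains the exchanges of any two neighboring levels, up to constant phases, together with their inverses.

It therefore contains an operator $\Pi_N$, and its inverse, that maps level $n$ to level $-n$ for $|n|\le N$, up to phases. As $N\to\infty$,

$$\Pi_NZ_{a,0}\Pi_N^{-1}\longrightarrow Z_{-a,0}$$

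strongly. Hence $Z_{a,\beta}\in\mathcal U$ for all real $a$ and $\beta$.

Apply Lemma 2(ii) with $d=(np,n^2)$, for which $\xi=(p,2n+1)$ is injective. The vectors $\psi\otimes|0\rangle$ and $(e^{itp^2}\psi)\otimes|0\rangle$ have the same norm at each $p$. Equation (D2) gives $\psi\rightsquigarrow e^{itp^2}\psi$ for every real $t$. ∎

## References

[1] B. Eiermann et al., Phys. Rev. Lett. **92**, 230401 (2004).

[2] M. Matuszewski, W. Królikowski, M. Trippenbach and Y. S. Kivshar, arXiv:nlin/0609031.

[3] X. Zhou, S. Jin and J. Schmiedmayer, arXiv:1802.08779.

[4] T. Yamakoshi and S. Watanabe, arXiv:2103.05392.

[5] N. Dupont et al., arXiv:2105.05667.

[6] E. Dionis, B. Peaudecerf, S. Guérin, D. Guéry-Odelin and D. Sugny, arXiv:2412.05170.

[7] B. Khani, S. T. Merkel, F. Motzoi, J. M. Gambetta and F. K. Wilhelm, arXiv:1111.1708.

[8] B. E. Mischuck, P. S. Jessen and I. H. Deutsch, arXiv:0905.1094.

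[9] A. Duca and V. Nersesyan, arXiv:2101.12103.

[10] V. Nersesyan, arXiv:2611.29575 and arXiv:2611.29569.

[11] R. Buffe, A. Duca and T. Robert, arXiv:2611.33122.

[12] K. Beauchard and E. Pozzoli, arXiv:2410.02383.

[13] K. Beauchard, R. Carles and E. Pozzoli, arXiv:2510.14461.

[14] V. Jurdjevic, *Geometric Control Theory* (Cambridge University Press, 1997).

[15] C. K. Law and J. H. Eberly, Phys. Rev. Lett. **76**, 1055 (1996).

[16] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006); K. Beauchard, J.-M. Coron and P. Rouchon, Commun. Math. Phys. **296**, 525 (2010).

[17] Y. Tsutsumi, Funkcial. Ekvac. **30**, 115 (1987); T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).

[18] D. Fujiwara, Duke Math. J. **47**, 559 (1980).

[19] M. Keel and T. Tao, Amer. J. Math. **120**, 955 (1998).

[20] D. H. Dunlap and V. M. Kenkre, Phys. Rev. B **34**, 3625 (1986); M. Ben Dahan et al., Phys. Rev. Lett. **76**, 4508 (1996).

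[21] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. I, Secs. VIII.7–8, and Vol. IV (Academic Press).

[22] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); J. E. Avron, R. Seiler and L. G. Yaffe, Commun. Math. Phys. **110**, 33 (1987).
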